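# Thresholds for noise-induced travelling pulses in a sub-excitable Oregonator medium under periodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Si, Liu, Zhang and Zhou indicate that a noisy, periodically varying field sustains waves in a sub-excitable Oregonator medium and makes them reverse. Here noise-induced propagation is proved for that model on the line, for $q\ll\varepsilon\ll1$ with $b=\varepsilon f$ fixed. Let $\delta$ be the noise-corrected ratio of the diffusion coefficients. Pulses exist if $b<(3-\delta)/8$, and no wave exists if $b$ exceeds an explicit $b_0(\delta)$. The two bounds differ by at most $1/72$. Hence, whenever the catalyst diffuses more slowly than the activator, there are media that carry no wave without noise and carry pulses above an explicit Itô noise intensity. We also give a criterion for the decay of all solutions, the reversal threshold, and the exact relations between the three velocities.

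## 1 Introduction

A sub-excitable medium responds to a stimulus but cannot transmit it. Experiments on the Belousov–Zhabotinsky reaction show that fluctuations can restore transmission [2,4], and effective equations explain this for noisy reaction parameters [3]. Si et al. [1] simulated an Oregonator model in which noise and a periodic force enter as a uniform drift. They found that noise keeps waves alive, that the force reverses them, and that the mean, forward and backward velocities obey $2V=V_++V_-$. Their evidence is numerical, and their explanation is qualitative.

Without noise, Field and Troy [5] proved the existence of solitary waves in a model of this reaction, and Troy [6] proved their absence in another range of the stoichiometric factor. For the two-variable Oregonator, Kiss, Merkin, Scott and Simon [7] computed the boundary between excitable and sub-excitable behaviour numerically, including its dependence on the diffusion ratio. Merkin [8] treated small $q$ by formal matched asymptotics, so we do not claim our scaling or its limit problem as new. Rigorous work on related systems concerns the persistence of existing waves under weak noise [9], or blocking by heterogeneities [10].

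To prove that noise creates waves, one needs existence and nonexistence theorems so close together that a change of the diffusion ratio alone leads from one to the other. We supply such a pair. To our knowledge the thresholds are new, as is a proof of noise-induced propagation in this model. The change of frame in Section 2 is standard.

## 2 Model

We consider the equations of [1] for $x\in\mathbb R$:

$$
\begin{aligned}
du&=\Big[D_uu_{xx}+\frac1\varepsilon\Big(u(1-u)-fv\frac{u-q}{u+q}\Big)+E(t)u_x\Big]dt+\sqrt{2\kappa}\,u_x\,d\mathcal B,\\
dv&=\big[D_vv_{xx}+u-v+E(t)v_x\big]dt+\sqrt{2\kappa}\,v_x\,d\mathcal B .
\end{aligned}\tag{1}
$$

Here $\mathcal B(t)$ is a Brownian motion and $E$ is a bounded force. We assume $0<q<1$ and $0\le\kappa<D_v<D_u$. The integral is Itô's, as in the Euler–Maruyama method used in [1]. Solutions are classical in $x$ and lie in the invariant square $q\le u,v\le1$.

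Put $\Gamma(t)=\int_0^tE+\sqrt{2\kappa}\,\mathcal B(t)$. By the Itô–Wentzell formula [11], $(\tilde u,\tilde v)(x,t)=(u,v)(x-\Gamma(t),t)$ solves the unforced deterministic system with diffusion coefficients $D_u-\kappa$ and $D_v-\kappa$. Itô's formula gives the converse. Set

$$
b=\varepsilon f,\qquad r=1/f,\qquad \theta=qf,\qquad \delta=\delta(\kappa)=\frac{D_v-\kappa}{D_u-\kappa}\in(0,1),
$$

and rescale by $\tau=t/\varepsilon$, $X=x/\sqrt{\varepsilon(D_u-\kappa)}$, $\tilde u=\theta U$, $\tilde v=qW$. Then $\varepsilon=br$, and

$$
U_\tau=U_{XX}+G,\qquad W_\tau=\delta W_{XX}+bU-\varepsilon W,\tag{2}
$$

$$
G=U-\theta U^2-W\phi,\qquad \phi=\frac{U-r}{U+r}.
$$

We have $U\ge r$ and $W\ge1$. From now on $f>6$. The unique rest state satisfies $U_*=rW_*$ and $1<W_*<(f+1)/(f-1)<3/2$.

A *wave* is a nonconstant bounded solution depending on $y=c\tau-X$, with $c\ge0$, that tends to rest as $y\to-\infty$. It solves

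$$
U''-cU'+G=0,\qquad \delta W''-cW'+bU-\varepsilon W=0.\tag{3}
$$

A *pulse* is a wave that also tends to rest as $y\to+\infty$. In (1), a wave is a rigid profile located at

$$
x(t)=x_0+Vt-\Gamma(t),\qquad V=c\sqrt{(D_u-\kappa)/\varepsilon}.\tag{4}
$$

Finally, let $\nu_+>0>-\nu_-$ be the roots of $\delta k^2-ck-\varepsilon$, and define

$$
A=k^2-ck+1,\qquad B=ck-\delta k^2,\qquad P(k)=b-AB .
$$

## 3 Result

Let $\gamma\in(1/3,1/2)$ be the smaller root of $4\delta\gamma^2-(3+\delta)\gamma+1=0$, and put

$$
b_0(\delta)=\frac{1-\delta\gamma}{4(1-\gamma)} .
$$

We have $1-\delta=(1-2\gamma)^2/[\gamma(4\gamma-1)]$ and $4b_0=(5-4\gamma-1/\gamma)^{-1}$. So $b_0$ decreases strictly from $3/8$ to $1/4$ as $\delta$ goes from $0$ to $1$. Moreover,

$$
0<b_0-\frac{3-\delta}8=\frac{(1-2\gamma)^2(3\gamma-1)}{8\gamma(1-\gamma)(4\gamma-1)}\le\frac{2/243}{16/27}=\frac1{72}.
$$

**Theorem 1 (noise-induced propagation).** *Fix $0<D_v<D_u$ and $b_0(D_v/D_u)<b<3/8$. Define $0<\kappa_-<\kappa_+<D_v$ by*

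$$
b_0(\delta(\kappa_-))=b,\qquad \kappa_+=D_u-\frac{D_u-D_v}{8b-2}.
$$

*Let $\kappa$ range over a compact subset of $[0,\kappa_-)\cup(\kappa_+,D_v)$, and let $\varepsilon=b/f$. If $1/f$ and $qf$ are small enough, the following hold for every force $E$.*

1. *For $\kappa<\kappa_-$ there is no wave of any speed.*
2. *For $\kappa>\kappa_+$ there is a pulse. If $b>1/3$, there are two with different speeds.*
3. *If $\kappa=0$ and $b>D_u/(4D_v)$, every solution tends uniformly to rest.*

Since $\kappa>\kappa_+$ means $b<(3-\delta)/8$, this follows from Theorems 2, 3 and 4 below.

For example, take the coefficients $D_u=1$, $D_v=0.6$ of [1], and $b=0.35$. Then there is no wave for $\kappa\le0.47$, and there are two pulses for $0.5<\kappa<0.6$. The hypothesis of part 3 can be met whenever $D_v/D_u>2/3$.

### 3.1 Sub-excitation

Write $Y=U-3r$ and $Z=W-1$, so that $Z_\tau=\delta Z_{XX}+b(U-r)-\varepsilon Z$. Where $Y>0$ we have $\phi>1/2>3r$ and $(U-r)\phi\ge Y$. Hence, where $Y,Z>0$,

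$$
\frac GY\le1-R,\qquad \frac{U-r}{Z}\ge\frac1R,\qquad R:=\frac{Z\phi}{Y}>0.\tag{5}
$$

**Lemma 1.** *Let $U\ge r$, $W\ge1$ be a bounded solution of (2) on all of $\mathbb R^2$. Then $\inf Z>0$. If $U\le3r$, the solution is the rest state.*

*Proof.* By parabolic estimates, each supremum or infimum is attained by a limit of translates, which again solves (2). If $Z$ vanished at a point, the strong maximum principle would give $Z\equiv0$ and $U\equiv r$ at earlier times. This is impossible, since $G(r,1)=r(1-q)>0$.

The second claim uses contracting rectangles (compare [12]). Let $m=\inf U/r$ and $M=\sup U/r\le3$. The second equation gives $m\le W\le M$. The first gives

$$
M(M+1)(1-qM)\ge fm(M-1),\qquad m(m+1)(1-qm)\le fM(m-1).
$$

Since $M(M+1)\le6(M-1)$ on $[2,3]$, we get $M<2$. Subtracting the inequalities gives $(M-m)(M+m+1)\ge f(M-m)$, so $M=m$. ∎

**Theorem 2 (absence of waves).** *Let $(\delta,b)$ range over a compact subset of $\{0<\delta<1,\ b>b_0(\delta)\}$. There is $f_0$ such that (3) has no wave for any $f\ge f_0$ and any $q\in(0,1)$.*

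*Proof.* **Small speeds.** By Lemma 1, a wave has $0<\sup Y/Z<\infty$. Passing to a limit of translates, assume that the supremum is attained. At that point $Y'/Y=Z'/Z=:\varrho$ and $Y''/Y\le Z''/Z$. With (3) and (5) this yields

$$
2\sqrt{b/\delta}\le R+\frac b{\delta R}\le1+\frac\varepsilon\delta+c\varrho\Big(\frac1\delta-1\Big).\tag{6}
$$

Boundedness and the equation for $Z$ give

$$
Z'-\nu_+Z=-\frac b\delta\int_{-\infty}^ye^{-\nu_-(y-y')}(U-r)\,dy'.\tag{7}
$$

Thus $\varrho\le\nu_+\le c/\delta+\sqrt{\varepsilon/\delta}$. The left side of (6) exceeds $\delta^{-1/2}>1$. So there is $c_1>0$ such that no wave has $c\le c_1$ once $f$ is large.

**Decay ahead of the wave.** Now let $c\ge c_1$. The spatial eigenvalues of the rest state solve

$$
(ck-k^2-G_U)(ck-\delta k^2+\varepsilon)=bG_W,
$$

where $G_U<0$ and $G_W<0$ at rest. For $0\le\operatorname{Re}k\le c$ both factors have positive real part, so their product is not a negative number. The rest state is therefore hyperbolic, and $p=U-U_*$, $z=W-W_*$ and their derivatives are $O(e^{cy})$ as $y\to-\infty$.

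Put $\mu=\gamma c$, $\rho=e^{-2\mu y}$ and $\|p\|^2=\int\rho p^2$. The integrals below converge, and integration by parts produces no boundary terms.

**A weighted identity.** Let $D=d/dy$ and $g=\theta U^2+g_1$, where $g_1=-2rW/(U+r)$. The first equation in (3) reads $U''-cU'+U-W=g$. Applying $\delta D^2-cD$ gives

$$
P(D)p=(\delta D^2-cD)g+\varepsilon z .
$$

With $\ell=c-2\delta\mu\in(0,c)$, it follows that

$$
\int\rho\,p\,P(D)p=-\delta\int\rho\,p'g'-\ell\int\rho\,p\,g'+\varepsilon\int\rho\,pz.\tag{8}
$$

**The left side.** Put $N=4b_0>1$, $s_1=\gamma(1-\gamma)c^2$ and $s_2=\xi^2$. The equation defining $\gamma$ says that $(c-2\mu)(c-2\delta\mu)=(N-\delta)s_1$. At $k=\mu+i\xi$ we therefore have

$$
\begin{aligned}
\operatorname{Re}(AB)&=(1-s_1-s_2)(Ns_1+\delta s_2)+(N-\delta)s_1s_2\\
&=Ns_1+\delta s_2-\big(Ns_1^2+2\delta s_1s_2+\delta s_2^2\big)\\
&\le(Ns_1+\delta s_2)-\frac{(Ns_1+\delta s_2)^2}N\le\frac N4 .
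\end{aligned}
$$

By Plancherel's theorem, the left side of (8) is at least $(b-b_0)\|p\|^2$.

Similarly, the multiplier taking $p$ to $z'$ is $b/(c-\delta k+\varepsilon/k)$, and its denominator has real part at least $c/2$. Hence

$$
\|z'\|\le\frac{2b}c\|p\|,\qquad \|z\|\le\frac{\|z'\|}{\mu}\le\frac{6b}{c^2}\|p\|.\tag{9}
$$

**The right side.** The term $\theta U^2$ contributes

$$
-2\delta\theta\int\rho\,Up'^2-4\mu\ell\theta\int\rho\int_{U_*}^U s(s-U_*)\,ds\le0 .
$$

For $g_1$, put $\Lambda=\log\frac{U+r}{U_*+r}>-1$ and $\Psi=\Lambda-1+e^{-\Lambda}$, and note that $\Psi\ge\Lambda^2/(2+|\Lambda|)$. Direct differentiation gives

$$
p'g_1'=2r\Lambda'(W\Lambda'-z')\ge-\tfrac r2z'^2,\qquad pg_1'=2r\big[(W\Psi)'-\Lambda z'\big].
$$

So $g_1$ contributes at most

$$
\frac r2\|z'\|^2+2r\ell\int\rho\,(\Lambda z'-2\mu\Psi).
$$

Where $\Lambda\le\log f$, the last bracket is at most $(2+\log f)z'^2/(8\mu)$. Where $\Lambda>\log f$, the bound $p\ge2r(e^\Lambda-1)$ gives $2r\Lambda\le p\log f/(f-1)$.

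Using (9), $\ell/\mu\le3$ and $\varepsilon=br$, we conclude that

$$
(b-b_0)\|p\|^2\le C(1+c_1^{-2})\frac{\log f}f\|p\|^2,
$$

where $C$ depends only on an upper bound for $b$. For large $f$ this forces $p\equiv0$, and then $z\equiv0$. ∎

A stronger condition on $b$ excludes all lasting activity and needs no small parameter. The functional in the proof is of a type used for the Gierer–Meinhardt system [13].

**Theorem 3 (extinction).** *If $f>6$ and $4\delta b>(1+\delta\varepsilon)^2$, every solution of (1) tends to rest uniformly in $x$.*

*Proof.* By compactness of translates, it suffices to show that a solution as in Lemma 1 has $Y\le0$. Take $\alpha=2/(1-\delta)>2$ and $\beta$ slightly less than $\delta\alpha$. Then

$$
Q=\alpha(\alpha-1)\xi_1^2-(1+\delta)\alpha\beta\,\xi_1\xi_2+\delta\beta(\beta+1)\xi_2^2
$$

is positive definite, because its discriminant vanishes at $\beta=\delta\alpha$ and is negative for smaller $\beta>0$. By hypothesis we may also arrange $2\nu:=2\sqrt{\alpha\beta b}-\alpha-\beta\varepsilon>0$.

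Let $H=Y_+^\alpha Z^{-\beta}$, $\xi_1=Y_X/Y$ and $\xi_2=Z_X/Z$. By (5),

$$
H_\tau-\big[H(\alpha\xi_1-\delta\beta\xi_2)\big]_X\le H\Big[-Q+\alpha(1-R)-\frac{\beta b}R+\beta\varepsilon\Big]\le-(Q+2\nu)H .
$$

Choose $\epsilon_1>0$ so small that $\epsilon_1|\alpha\xi_1-\delta\beta\xi_2|\le Q+\nu$ for all $\xi_1,\xi_2$. Then $I(\tau)=\int e^{-\epsilon_1|X|}H\,dX$ satisfies $I'\le-\nu I$. Since $\inf Z>0$, $I$ is bounded on all of $\mathbb R$. Hence $I\equiv0$. ∎

### 3.2 Propagation of pulses

**Theorem 4 (existence).** *Let $(\delta,b)$ range over a compact subset of $\{0<\delta<1,\ 0<b<(3-\delta)/8\}$. If $r$ and $\theta$ are small enough, (3) has a pulse with $0<c<3/2$. If $b>1/3$ on that set, there is another with $c>3/2$.*

As $r,\theta\to0$, the excited part of a pulse obeys the linear system

$$
U''-cU'+U=W,\qquad \delta W''-cW'+bU=0,\tag{10}
$$

whose characteristic polynomial is $P$. We solve (10) between two free boundaries, in the spirit of Rinzel and Keller [14], and then attach the tails.

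Every real root of $P$ has $A,B>0$, because $A<0$ implies $0<k<c$ and hence $B>0$. In particular, real roots lie in $(0,c/\delta)$. Call a root *leftmost* if it has the least real part. Let $\mathcal C$ be the set of $c>0$ for which $P$ has a real leftmost root.

**Lemma 2.** *The minimum $c_-$ of $\mathcal C$ exists and lies in $(0,3/2)$. If $b>1/3$, the maximum $c_+$ exists and exceeds $3/2$. At these points the roots are $k_0<k_1$ and $k_0\pm i\omega$, with $\omega>0$.*

*Proof.* At $c=3/2$,

$$
P(\tfrac12+s)=\delta s^4-\frac{3-\delta}2s^3+\frac\delta4s^2-\frac{3(1-\delta)}8s+b-\frac{3-\delta}8 .
$$

For $s=i\xi$, the imaginary part vanishes only when $\xi=0$ or $\xi^2=3(1-\delta)/(12-4\delta)<1/4$. In both cases the real part is negative. So no root crosses $\operatorname{Re}k=1/2$ when $b$ is lowered to $0$, where the roots are $0$, $3/(2\delta)$ and $(3\pm i\sqrt7)/4$. Exactly one root therefore has real part below $1/2$, and $3/2$ is interior to $\mathcal C$.

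The set $\mathcal C$ is closed in $(0,\infty)$. It omits small $c$, since then $AB<b$ on $(0,c/\delta)$. As $c\to\infty$, two roots behave like $j/c$ with $j^2-j+b=0$, and the others like $c$ and $c/\delta$. Hence $\mathcal C$ is bounded if $b>1/4$.

Suppose that a real leftmost root $k$ is multiple. It is at most the mean of the roots, so $k\le c(1+\delta)/(4\delta)<c/(2\delta)$. The condition $P'(k)=0$ reads

$$
(c-2k)B=(c-2\delta k)A .
$$

Thus $k<c/2$ and $B>A$, which gives $\partial_cP=k(B-A)>0$. Also $P>0$ to the left of $k$.

If the multiplicity is $n$, lowering $c$ by a small $\Delta c$ splits this root into $k-(K\Delta c)^{1/n}e^{2\pi ij/n}(1+o(1))$, with $K>0$. The root with $j=0$ is real. It is leftmost, since any other root of real part $k$ is simple and moves only by $O(\Delta c)$. So a real leftmost root cannot be multiple at $c_-$.

The same condition gives

$$
\frac{A+B}2=\frac{k(c-\delta k)(c-k-\delta k)}{c-2\delta k}\le k(c-k)=1-A .
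$$

Therefore $1\ge(3A+B)/2\ge\sqrt{3b}$. So a real leftmost root cannot be multiple at $c_+$ when $b>1/3$.

At an endpoint of $\mathcal C$, the simple real leftmost root must share its real part with another root. That root is nonreal, and the remaining root $k_1$ is real and larger. ∎

We follow (10) backwards from the rear edge. Let $(\bar u,\bar w)(s;c)$ solve

$$
\bar u''+c\bar u'+\bar u=\bar w,\qquad \delta\bar w''+c\bar w'+b\bar u=0,
$$

with $\bar u=\bar u'=\bar w'=0$ and $\bar w=1$ at $s=0$.

**Lemma 3.** *Arbitrarily near each point $c_\pm$ of Lemma 2 there is a speed $c_0$, with a length $L_0>0$, such that:*

- *$\bar u>0$ on $(0,L_0)$, and $\bar u(L_0)=\bar u'(L_0)=0<\bar u''(L_0)$;*
- *the value of the local minimum of $\bar u$ near $L_0$ has an isolated zero at $c_0$ and changes sign there;*
- *$\chi:=\bar w(L_0)+\delta\bar w'(L_0)/c_0$ satisfies $0<\chi<\bar w(L_0)<1$.*

*Proof.* Let $J$ be a short closed interval with one end at $c_\pm$ and otherwise outside $\mathcal C$. On $J$ the roots $k_0$, $k_1$, $\sigma\pm i\omega$ are analytic in $c$. Put

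$$
\eta=k_0-\sigma,\qquad d=k_1-\sigma,\qquad\lambda=c/\delta-k_1 .
$$

Then $0\le\eta<\min(d,\lambda)$, and $\eta=0$ only at $c_\pm$.

The Laplace transform of $\bar u$ is $(\delta\zeta+c)/P(-\zeta)$. Consequently $a=e^{\sigma s}\bar u$ satisfies

$$
a''+\omega^2a=h:=e^{-\eta s}+\lambda\frac{e^{-\eta s}-e^{-ds}}{d-\eta},\qquad a(0)=a'(0)=0 .
$$

The function $h$ is positive. It increases strictly up to some $s_0\in(0,\infty]$ and decreases strictly afterwards, with $s_0=\infty$ when $\eta=0$.

We use the argument of the Tait–Kneser theorem on nested osculating circles [15]. The function $\Xi=e^{i\omega s}(\omega^2a-h+i\omega a')$ satisfies $\Xi'=-h'e^{i\omega s}$. On any interval where $h$ is monotone, $|\Xi|$ therefore changes by strictly less than $h$ does. So $h-|\Xi|$ starts at $0$, increases strictly until $s_0$, and then decreases strictly.

Now $h>|\Xi|$ implies $a>0$, whereas a double zero of $a$ has $h=|\Xi|$. Two facts follow. At $c_\pm$, we have $a>0$ for all $s>0$. For every $c\in J$, a positive double zero of $a$ is its first positive zero.

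Next,

$$
a=\alpha_0e^{-\eta s}+\alpha_1e^{-ds}-\beta_0\cos(\omega s-\vartheta),
$$

with coefficients analytic in $c$. Here $\beta_0>0$, because $\delta\zeta+c$ has no nonreal zero. For $J$ short and $n$ large, $a''>0$ on the window $|\omega s-\vartheta-2\pi n|\le\pi/4$, and $a'$ changes sign there. The minimum $m_n(c)$ of $a$ over this window is thus analytic on $J$.

We have $m_n(c_\pm)>0$. At the other end of $J$, $m_n\to-\beta_0$ as $n\to\infty$. For large $n$, therefore, $m_n$ has an isolated zero $c_0$ at which it changes sign. The local minimum of $\bar u$ has the same sign as $m_n$. This proves the first two claims.

On $(0,L_0)$ we have $(e^{cs/\delta}\bar w')'<0$. So $\bar w'(L_0)<0$ and $0<\bar u''(L_0)=\bar w(L_0)<1$. Multiply both equations by $e^{k_1s}$, integrate over $[0,L_0]$, and use $P(k_1)=0$. The result is

$$
\delta\bar w'(L_0)+(c_0-\delta k_1)\bar w(L_0)=(c_0-\delta k_1)e^{-k_1L_0}>0 .
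$$

Hence $\chi>0$, and $\chi<\bar w(L_0)$ because $\bar w'(L_0)<0$. ∎

**Lemma 4 (tails).** *Let $r\le1/10$ and $W_e\ge1$. On each half-line $y\le0$ and $y\ge0$, (3) has a unique bounded solution with*

$$
r\le U\le\tfrac32r,\qquad W\ge1,\qquad U(0)=\tfrac32r,\qquad W(0)=W_e .
$$

*It tends to rest at infinity, and its derivatives at $0$ depend continuously on the parameters. As $r\to0$, locally uniformly in $c,b,\delta>0$ and $W_e$, we have $U'(0)=O(\sqrt r)$ and*

$$
W'(0)=\frac c\delta(W_e-1)+O(r)\ \text{ on }y\le0,\qquad W'(0)=O(r)\ \text{ on }y\ge0 .
$$

*Proof.* Given $U$ in this range, the second equation has a unique bounded solution, with $1\le W\le\max(W_e,3/2)$. The map $U\mapsto W$ has Lipschitz constant $1/r$ in the supremum norm.

Given $W\ge1$, the constants $r$ and $3r/2$ are a subsolution and a supersolution of the first equation. Between them, $G_U\le1-8/(25r)<0$ and $|G_W|\le1/5$. So $W\mapsto U$ is well defined, with Lipschitz constant $5r/(8-25r)$.

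The composition is a contraction, since $5/(8-25r)<1$. Continuity in the parameters follows from uniqueness and compactness. Lemma 1, applied to limits of translates, gives convergence to rest.

The quantity $U''-cU'$ is bounded, and $U$ varies by at most $r/2$. Interpolation on intervals of length $\sqrt r$ gives $U'=O(\sqrt r)$.

Note that $\nu_-$ is of exact order $r$ and $\nu_+=c/\delta+\nu_-$. On $y\ge0$,

$$
Z'(0)+\nu_-Z(0)=\frac b\delta\int_0^\infty e^{-\nu_+y}(U-r)\,dy=O(r).
$$

On $y\le0$ we use (7) together with

$$
U-r\le\tfrac52rW\phi\le\tfrac52r\,(U''-cU'+U).
$$

Integration by parts gives $\int_{-\infty}^0e^{\nu_-y}(U''-cU')=O(\sqrt r)$, while $\int_{-\infty}^0e^{\nu_-y}U=O(1)$. So the right side of (7) is $O(r)$. ∎

*Proof of Theorem 4.* Take $(c_0,L_0)$ from Lemma 3. Let $(c,L,W_0,W_1)$ range over a small box about

$$
\big(c_0,\ L_0,\ \bar w(L_0)/\chi,\ 1/\chi\big).
$$

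In this box $W_0,W_1>1$. Place the left tail on $y\le0$ with $W_e=W_0$, and the right tail on $y\ge L$ with $W_e=W_1$. Continue both by (3) to $y=L_0/2$, and let $\mathcal M_{r,\theta}\in\mathbb R^4$ be the difference of their values of $(U,U',W,W')$. A zero of $\mathcal M_{r,\theta}$ gives a pulse.

**Convergence.** Each continuation starts at $U=3r/2$ with nonnegative slope in the direction of continuation. While $U\ge3r/2$ we have $1/5\le\phi\le1$. So, over a short distance independent of $r$ and $\theta$, we have $U\le1/10$ and $W\ge1$, and hence $U''-cU'\ge1/10$.

After shortening that distance, $U\ge3r/2+s^2/40$ at distance $s$ from the starting point. Thus $1-\phi=2r/(U+r)\to0$ in $L^1$ there. By Gronwall's inequality and Lemma 4, the continuations converge to solutions of (10). These limits have $U>0$ from there to the matching point, so the remaining perturbation is regular.

It follows that $\mathcal M_{r,\theta}$ converges uniformly on the box to $T_c\,\mathcal N$. Here $T_c$ is the invertible propagator of (10) over the distance $L_0/2$, and

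$$
\mathcal N=\Big(0,\,0,\,W_0,\,\frac c\delta(W_0-1)\Big)-W_1\big(\bar u,\,-\bar u',\,\bar w,\,-\bar w'\big)(L;c).
$$

**Degree.** The map $\mathcal N$ vanishes at the centre of the box. There, the Jacobian of its last three components with respect to $(L,W_0,W_1)$ has modulus $W_1\bar u''(L_0)\,c_0\chi/\delta\ne0$. Those components therefore vanish on a curve parametrized by $c$.

Along this curve, the first component is $-W_1$ times the local minimum of $\bar u$. By Lemma 3 it has an isolated zero with a change of sign. Hence $\mathcal N$, and with it $T_c\,\mathcal N$, has Brouwer degree $\pm1$ on a small enough box. So $\mathcal M_{r,\theta}$ has a zero for all small $r$ and $\theta$.

The resulting pulse has $U\ge r$ and $W\ge1$, and is bounded uniformly in $r$ and $\theta$. It therefore lies in the invariant square. Choosing $c_0$ near $c_-$ or $c_+$ gives the two speeds. The same box works for nearby $(\delta,b)$, and compactness gives the stated uniformity. ∎

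### 3.3 Reversal phenomena and the three velocities

Let $E=F\sin(2\pi t/T_{\rm in})$. By (4), the position of any wave is Gaussian with variance $2\kappa t$, and its mean moves with velocity $V-E(t)$. The mean path therefore reverses exactly when $F>V$. Its long-time velocity is $V$, whatever the values of $F$ and $T_{\rm in}$.

Averaging over the half-cycles $E<0$ and $E>0$ gives

$$
V_\pm=V\pm\frac{2F}\pi .
$$

This proves the relation $2V=V_++V_-$ of [1] and identifies the offset left undetermined there.

One may instead average over the intervals of actual forward and backward motion. For $F>V$ and $\psi=\arcsin(V/F)$, these have phase lengths $\pi\pm2\psi$, and

$$
V_\pm=V\pm\frac{2F\cos\psi}{\pi\pm2\psi},\qquad V_++V_--2V=-\frac{8F\psi\cos\psi}{\pi^2-4\psi^2}<0 .
$$

So the relation of [1] is exact for half-cycle averages and fails for averages taken by direction of motion.

## 4 Conclusion and discussion

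Itô noise subtracts the same amount from both diffusion coefficients. It thereby lowers their ratio, and Theorems 2 and 4 show that this alone can turn a medium without waves into one with pulses. At the ratio $\delta=0.6$ used in [1], the asymptotic bounds on $\varepsilon f$ are $0.3$ for existence and about $0.3083$ for nonexistence.

The mechanism depends on the stochastic calculus. With Stratonovich noise, the change of frame leaves $D_u$ and $D_v$ unaltered, so the media of Theorem 1 carry no wave at any noise intensity. Likewise, on the line the periodic force only translates solutions. The periodic emission seen in [1] must therefore involve the boundary or the discretization.

Several questions remain open.

- We prove that the pulses exist, but not that they are stable. Their amplitude in $u$ is of order $qf$, which is of order $f$ times the rest level, and their leading edge may carry ripples.
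- The smallness conditions in Theorems 2 and 4 are not quantified. The simulated point $q=0.002$, $\varepsilon=0.1$, $f=2.435$ of [1] is not covered.
- The narrow gap between the two thresholds is undecided.
- The locking of the output period on a bounded interval is not treated.
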